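\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\ag}[1]{\langle #1\rangle}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Parts}{Parts}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Nm}{Nm}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{introthm}{Theorem}

\title{The exact image of the total power operation for Burnside rings}
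\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$, the total power operation $\PP_n\colon A(G)\to A(G\wr\Sigma_n)$ is known to take values in a subring $\Ao(G,n)$ with a basis of decorated partitions. For every compact Lie group $G$, we determine the image itself, the subring $B(G,n)$ that it generates, and the smallest direct summand that contains it. For a fixed finite group, the rank of $B(G,n)$ is a polynomial in $n$, while that of $\Ao(G,n)$ grows faster than any polynomial. We show that $\PP_n\colon A(G)\to B(G,n)$ is the universal reduced polynomial map of degree $n$, and we give a character formula for the map induced by any reduced polynomial map of Burnside rings of finite groups. Finally, for $G$ finite and $n\geq2$, we prove that the Frobenius--Wielandt map extends to a ring homomorphism on wreath products, compatibly with $\PP_n$, if and only if $G$ is cyclic, and that $\Ao(G,n)$ is a ring retract of $A(G\wr\Sigma_n)$ if and only if $|G|\leq2$.
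\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a finite $G$-set. Sorting $n$-tuples according to the orbits that they visit gives a decomposition of $G\wr\Sigma_n$-sets
\[
X^{\times n}=\coprod_{Y\subseteq X}D_n(Y),
\]
where $Y$ runs over the $G$-subsets of $X$ and $D_n(Y)$ consists of the tuples in $Y^{\times n}$ that meet every orbit of $Y$. This is coarser than the decomposition into orbits, and it turns out to be exactly what is needed to describe the image of the total power operation
\[
\PP_n\colon A(G)\to A(G\wr\Sigma_n),\qquad [X]\mapsto[X^{\times n}].
\]

For finite groups, this image was studied by Cornelius, Dominguez, Mehrle, Modi, Rose, and Stapleton in \cite{CDM}. They prove that it lies in a subring $\Ao(G,n)$, spanned by the orbits of the sets $X^{\times n}$. They give a character formula for the map $\Ao(H,n)\to\Ao(G,n)$ induced by an additive map $A(H)\to A(G)$. They also extend the Frobenius--Wielandt map to an additive map on the Burnside rings of wreath products. Building on their work, we
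\begin{enumerate}[A.)]
\item Determine the image of $\PP_n$ and the subring that it generates, for all compact Lie groups.
\item Pass from additive maps to polynomial maps of any degree in the character formula.
\item Decide when the Frobenius--Wielandt map has a multiplicative extension.
\item Decide when $\Ao(G,n)$ is a ring retract of $A(G\wr\Sigma_n)$.
\end{enumerate}

In more detail, let $G$ be a compact Lie group and let $n\geq1$. The ring $\Ao(G,n)$ has a basis $\ag\lambda$ indexed by the partitions $\lambda$ of $n$ whose parts are decorated by conjugacy classes of subgroups with finite Weyl group. The \emph{content} $c(\lambda)$ is the multiset of decorations, so it forgets the sizes of the parts. Let $\Cont(G,n)$ be the set of contents that occur. For $\kappa\in\Cont(G,n)$, with multiplicities $\kappa_H$, put
\[
D_\kappa=\sum_{c(\lambda)=\kappa}\frac{\kappa!}{\lambda!}\ag\lambda
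\qquad\text{and}\qquad
d_\kappa=\frac{g_\kappa}{\gcd(g_\kappa,n)},\quad\text{where } g_\kappa=\gcd_H\kappa_H.
\]
A subgroup $K\subseteq G\wr\Sigma_n$ also has a content $c(K)$, which lists one conjugacy class of subgroups of $G$ for each orbit of $K$ on $\{1,\dots,n\}$.

\begin{introthm}[\ref{thm:span}, \ref{thm:summand}, \ref{thm:image}]
Let $G$ be a compact Lie group.
\begin{enumerate}[(1)]
\item The subring $B(G,n)$ generated by the image of $\PP_n$ has the $D_\kappa$ as a $\Z$-basis.
\item The smallest direct summand $\Bb(G,n)\subseteq A(G\wr\Sigma_n)$ containing the image has the $D_\kappa/d_\kappa$ as a basis. It is the subring of those $y$ whose mark at $K$ depends only on $c(K)$.
\item Write $y(\kappa)$ for the mark of $y\in\Bb(G,n)$ at the subgroups of content $\kappa$. Then $y$ is in the image of $\PP_n$ if and only if $y(\kappa+\kappa')=y(\kappa)y(\kappa')$ for all nonempty $\kappa,\kappa'$ with $|\kappa|+|\kappa'|\leq n$.
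\end{enumerate}
\end{introthm}

If $G$ is finite with $r$ conjugacy classes of subgroups, then $B(G,n)$ has rank $\binom{n+r}{r}-1$, whereas the rank of $\Ao(G,n)$ is at least the number of partitions of $n$. For the trivial group and $n=100$, the two ranks are $100$ and $190569292$.

The universal property in \cite{CDM} concerns the whole family $(\PP_n)_{n\geq0}$. With the smaller target, each $\PP_n$ has a universal property of its own. Call a map of abelian groups reduced if it sends $0$ to $0$.

\begin{introthm}[\ref{thm:universal}, \ref{thm:formula}]
The map $\PP_n\colon A(G)\to B(G,n)$ is the universal reduced polynomial map of degree at most $n$ out of $A(G)$. A reduced polynomial map $F\colon A(H)\to A(G)$ of degree at most $d$ induces a unique additive map $F_n\colon B(H,nd)\to B(G,n)$ with $F_n\PP_{nd}=\PP_nF$. For $H$ finite, the character of $F_n$ is given explicitly in terms of that of $F$.
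\end{introthm}

This applies to norms and symmetric powers. For $d=1$ it is the restriction to $B(H,n)$ of the formula in \cite[\S14]{CDM}.

Now let $G$ be finite of order $m$. The Frobenius--Wielandt map $w\colon A(C_m)\to A(G)$ of \cite{DSY} is a ring homomorphism. Its extension $w_n\colon A(C_m\wr\Sigma_n)\to A(G\wr\Sigma_n)$ in \cite[\S18]{CDM} is multiplicative on $\Ao(C_m,n)$, but not in general, because it is built from an additive retraction onto that subring. One would like a ring homomorphism in place of each of these two maps. We determine exactly when this is possible.

\begin{introthm}[\ref{thm:FW}]
Let $n\geq2$. There is a ring homomorphism $\Phi\colon A(C_m\wr\Sigma_n)\to A(G\wr\Sigma_n)$ with $\Phi\PP_n=\PP_nw$ if and only if $G$ is cyclic.
\end{introthm}

\begin{introthm}[\ref{thm:retract}]
Let $n\geq2$. The inclusion $\Ao(G,n)\subseteq A(G\wr\Sigma_n)$ has a retraction that is a ring homomorphism if and only if $|G|\leq2$.
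\end{introthm}

The retractions for $|G|\leq2$ come from \cite[\S7]{CDM}, so the new statement in the last theorem is that there are no others. For the trivial group, the isomorphism $\Ao(e,n)\cong RU(\Sigma_n)$ behind the retraction is classical. It has recently been used by Mehrle, Rose, and Stapleton \cite{MRS} to describe the initial partition ring, and by Wakatake \cite{Wak} to study Brauer relations. Universal polynomial maps are due to Passi \cite{Passi}, and polynomial maps have been a standard tool for operations on Burnside rings since the work of Dress \cite{Dress71}; see also \cite{DMP}. Power operations on the Burnside rings of compact Lie groups are treated in \cite[Example 5.3.1]{Schwede}.

\section{Background and notation}\label{sec:background}

We follow the notation of \cite{CDM} where possible. Groups are compact Lie groups, subgroups are closed, and $n\geq1$. In Sections \ref{sec:FW} and \ref{sec:retract}, all groups are finite.

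\subsection{Burnside rings}
Let $\Conj(G)$ be the set of conjugacy classes of subgroups of $G$, and let $\Conj_f(G)$ be the subset of those $[H]$ for which $W_GH=N_G(H)/H$ is finite. We use the following facts from \cite{tD75} and \cite[Chapter 5]{tD79}.

The elements of $A(G)$ are classes $[X]$ of closed smooth $G$-manifolds, whose components may have different dimensions. The \emph{mark} $\chi_K([X])$ is the Euler characteristic of $X^K$, and two manifolds have the same class exactly when all of their marks agree. Disjoint union and product make $A(G)$ a ring, and each $\chi_K$ is a ring homomorphism. The classes $[G/H]$ with $[H]\in\Conj_f(G)$ form a $\Z$-basis. For such $H$, we have $\chi_H([G/H])=|W_GH|$, and $\chi_K([G/H])=0$ unless $K$ is subconjugate to $H$. For $G$ finite, this is the usual Burnside ring.

Put $\wt(H)=(\dim H,|\pi_0H|)$, an element of the group $\Z^2$ with the lexicographic order. If $H\subsetneq H'$, then $\wt(H)<\wt(H')$.

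\subsection{Congruences}
Let $G$ be finite. The marks identify $\Q\otimes A(G)$ with $\Fun(\Conj(G),\Q)$. In particular, every ring homomorphism $A(G)\to\Z$ is a mark. For $K\trianglelefteq K'\subseteq G$ and $x\in A(G)$, the orbit counting lemma for the action of $K'/K$ on $K$-fixed points gives
\begin{equation}\label{eq:cong}
\sum_{gK\in K'/K}\chi_{\ag{g,K}}(x)\equiv0\pmod{|K'/K|}.
\end{equation}

\subsection{Wreath products}
Let $[n]=\{1,\dots,n\}$. The group $G\wr\Sigma_n$ acts on $X^{\times n}$ by $((\bar g,\sigma)x)_i=\bar g_ix_{\sigma^{-1}(i)}$, and on $[n]$ through $\Sigma_n$. For $K\subseteq G\wr\Sigma_n$ and $i\in[n]$, the \emph{decoration} $K_i\subseteq G$ is the image of the stabilizer of $i$ in $K$ under $(\bar g,\sigma)\mapsto\bar g_i$. Its conjugacy class depends only on the orbit $Ki$.

Let $G$ be finite, let $k\leq n$, and let $x\in A(G\wr\Sigma_k)$. We write $x\star1\in A(G\wr\Sigma_n)$ for the element obtained by inflating $x$ to $G\wr\Sigma_k\times G\wr\Sigma_{n-k}$ and then inducing. Its marks are
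\begin{equation}\label{eq:star}
\chi_K(x\star1)=\sum_J\chi_{K|_J}(x),
\end{equation}
where $J$ runs over the $K$-invariant $k$-element subsets of $[n]$, and $K|_J$ is the image of $K$ in $G\wr\Sigma_J\cong G\wr\Sigma_k$.

\subsection{Decorated partitions and contents}
A decorated partition of $n$ is a formal sum $\lambda=\sum_{j=1}^l([H_j],m_j)$ with $[H_j]\in\Conj(G)$, $m_j\geq1$, and $\sum_j m_j=n$. We write $\lambda_{H,m}$ for the multiplicity of $([H],m)$ and put $\lambda!=\prod\lambda_{H,m}!$. Let $\Parts(G,n)$ be the set of those $\lambda$ whose decorations all lie in $\Conj_f(G)$. As in \cite[\S5, \S9]{CDM}, define
\[
\alpha(\lambda)=\Big[\prod_jH_j\wr\Sigma_{m_j}\Big]\in\Conj(G\wr\Sigma_n)
\qquad\text{and}\qquad
\beta(K)=\sum_{Ki\in K\backslash[n]}([K_i],|Ki|).
\]
The partition $\beta(K)$ depends only on $[K]$, and $\beta\alpha(\lambda)=\lambda$.

The content of $\lambda$ is the multiset $c(\lambda)=\sum_j[H_j]$, and the content of $K$ is $c(K)=c(\beta(K))$. For a multiset $\kappa=\sum\kappa_H[H]$ and $x\in A(G)$, put
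\[
|\kappa|=\sum\kappa_H,\qquad\kappa!=\prod\kappa_H!,\qquad x^\kappa=\prod\chi_H(x)^{\kappa_H}.
\]
Every multiset with $1\leq|\kappa|\leq n$ is the content of a subgroup of $G\wr\Sigma_n$. Let $\Cont(G,n)$ be the set of such multisets that are supported on $\Conj_f(G)$. For a finitely supported family of integers $a=(a_H)$, we write $\binom a\kappa=\prod_H\binom{a_H}{\kappa_H}$.

\subsection{Polynomial maps}
For a function $F\colon A\to M$ between abelian groups, put $\Delta_aF(x)=F(x+a)-F(x)$. The function is \emph{polynomial of degree at most $n$} if $\Delta_{a_0}\cdots\Delta_{a_n}F=0$ for all $a_0,\dots,a_n\in A$. Degrees are subadditive under products of integer valued functions.

\subsection{The Frobenius--Wielandt map}
Let $G$ be finite of order $m$. By \cite[Theorem 1]{DSY}, there is a ring homomorphism $w\colon A(C_m)\to A(G)$ with $\chi_H(w(x))=\chi_{C_{|H|}}(x)$, where $C_{|H|}$ is the subgroup of $C_m$ of order $|H|$.

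\section{The summand $\Ao(G,n)$ for compact Lie groups}\label{sec:lie}

We first extend the results that we need from \cite[\S\S9--13]{CDM} to compact Lie groups. The fixed point arguments carry over unchanged. The rank count used there to characterize $\Ao(G,n)$ does not, since the rings may now have infinite rank.

\begin{lemma}\label{lem:fixed}
Let $K\subseteq G\wr\Sigma_n$ and let $R\subseteq[n]$ be a set of representatives for the orbits of $K$. Then $K$ is contained in a member of $\alpha\beta(K)$. For every $G$-manifold $X$, evaluation at $R$ is a homeomorphism $(X^{\times n})^K\cong\prod_{i\in R}X^{K_i}$.
\end{lemma}
\begin{proof}
For $i\in R$ and $j\in Ki$, choose $k_j\in K$ carrying $i$ to $j$, with $k_i=1$. Let $u_j\in G$ be the $j$th coordinate of $k_j$. If $k=(\bar h,\tau)\in K$ and $\tau(j)=j'$, then $k_{j'}^{-1}kk_j$ fixes $i$ and has $i$th coordinate $u_{j'}^{-1}\bar h_{j'}u_j$. Therefore $u_{j'}^{-1}\bar h_{j'}u_j\in K_i$. This says that $u=(u_j)\in G^{\times n}$ conjugates $K$ into $\prod_{i\in R}K_i\wr\Sigma_{Ki}$.

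A $K$-fixed tuple satisfies $x_i\in X^{K_i}$ and $x_j=u_jx_i$ for $i\in R$ and $j\in Ki$. Conversely, a tuple of this form is fixed, because $\bar h_{j'}u_jx_i=u_{j'}x_i$.
\end{proof}

It follows that $\PP_n([X])=[X^{\times n}]$ is well defined on $A(G)$, with marks
\begin{equation}\label{eq:marks}
\chi_K(\PP_n(x))=x^{c(K)}.
\end{equation}
In particular, $\PP_n$ is multiplicative, $\PP_n(1)=1$, and $\PP_n(0)=0$. For $G$ finite, \eqref{eq:marks} is the formula of \cite[\S13]{CDM}, so the two definitions of $\PP_n$ agree.

\begin{lemma}\label{lem:weyl}
The class $\alpha(\lambda)$ has finite Weyl group if and only if $\lambda\in\Parts(G,n)$.
\end{lemma}
\begin{proof}
Let $K=\prod_jH_j\wr\Sigma_{m_j}$ and let $N$ be its normalizer. The diagonal copies of $N_G(H_j)$ in $G^{\times m_j}$ embed $\prod_jW_GH_j$ in $N/K$. In the other direction, $N\cap G^{\times n}$ normalizes $K\cap G^{\times n}=\prod_jH_j^{\times m_j}$, so it lies in $\prod_jN_G(H_j)^{\times m_j}$. If each $W_GH_j$ is finite, then $K\cap G^{\times n}$ has finite index in $N\cap G^{\times n}$, and hence in $N$.
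\end{proof}

\begin{definition}
For $\lambda\in\Parts(G,n)$, let $\ag\lambda=[(G\wr\Sigma_n)/\alpha(\lambda)]$. These are distinct members of the canonical basis. Let $\Ao(G,n)$ be their span.
\end{definition}

Let $\lambda=\sum_{j=1}^l([H_j],m_j)$ and $X=\coprod_jG/H_j$. Then $\ag\lambda$ is represented by the open and closed orbit in $X^{\times n}$ of the tuples with exactly $m_j$ entries in the $j$th summand. If $\beta(K)=\sum_{i=1}^k([L_i],n_i)$, then Lemma \ref{lem:fixed} gives
\begin{equation}\label{eq:table}
\chi_K(\ag\lambda)=\sum_\varphi\prod_{i=1}^k\chi_{L_i}([G/H_{\varphi(i)}]),
\end{equation}
where $\varphi\colon[k]\to[l]$ runs over the maps with $\sum_{\varphi(i)=j}n_i=m_j$ for all $j$. Every such map is surjective.

\begin{proposition}\label{prop:pullback}
An element $y\in A(G\wr\Sigma_n)$ lies in $\Ao(G,n)$ if and only if $\chi_K(y)$ depends only on $\beta(K)$. In particular, $\Ao(G,n)$ is a subring.
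\end{proposition}
\begin{proof}
The condition is necessary by \eqref{eq:table}. Suppose that $y\neq0$ satisfies it. Choose $K$ of largest weight such that $[(G\wr\Sigma_n)/K]$ occurs in $y$. Then $\chi_K(y)\neq0$, and $\chi_{K'}(y)=0$ for all $K'\supsetneq K$. By Lemma \ref{lem:fixed}, some $K'\in\alpha\beta(K)$ contains $K$. Since $\beta(K')=\beta(K)$, we must have $K'=K$. By Lemma \ref{lem:weyl}, $[(G\wr\Sigma_n)/K]$ is one of the $\ag\lambda$. Subtract this term from $y$ and induct on the number of terms.
\end{proof}

\section{The subring $B(G,n)\subseteq\Ao(G,n)$}\label{sec:span}

\begin{definition}
Let $B(G,n)$ be the subring of $A(G\wr\Sigma_n)$ generated by the image of $\PP_n$. For a multiset $\kappa$ supported on $\Conj_f(G)$, let $X_\kappa$ be the disjoint union of $\kappa_H$ copies of $G/H$ for each $[H]$. Let $D_\kappa\in A(G\wr\Sigma_n)$ be the class of the manifold of tuples in $X_\kappa^{\times n}$ that meet every orbit of $X_\kappa$.
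\end{definition}

We have $D_\kappa=0$ unless $\kappa\in\Cont(G,n)$. The orbit of a tuple is determined by the number of its entries in each orbit of $X_\kappa$. There are $\kappa!/\lambda!$ ways to choose these numbers so as to obtain a given $\lambda$ of content $\kappa$. Hence
\begin{equation}\label{eq:D}
D_\kappa=\sum_{\substack{\lambda\in\Parts(G,n)\\c(\lambda)=\kappa}}\frac{\kappa!}{\lambda!}\ag\lambda.
\end{equation}

\begin{theorem}\label{thm:span}
The ring $B(G,n)$ is the additive span of the image of $\PP_n$, and the $D_\kappa$ for $\kappa\in\Cont(G,n)$ form a $\Z$-basis of it. For $x=\sum_Ha_H[G/H]$ in the canonical basis,
\begin{equation}\label{eq:newton}
\PP_n(x)=\sum_{\kappa\in\Cont(G,n)}\binom a\kappa D_\kappa.
\end{equation}
\end{theorem}
\begin{proof}
If all $a_H\geq0$, then \eqref{eq:newton} follows by sorting the tuples in $X_a^{\times n}$ according to the set of orbits that they meet. Now fix a finite set of classes $[H]$ and let $a$ be supported on it. By \eqref{eq:marks}, each mark of each side of \eqref{eq:newton} is a polynomial in $a$. These polynomials agree for $a\geq0$, so they agree for all $a$.

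Binomial inversion of \eqref{eq:newton} gives
\[
D_\kappa=\sum_{0\leq\nu\leq\kappa}(-1)^{|\kappa|-|\nu|}\binom\kappa\nu\PP_n([X_\nu]).
\]
Thus the $D_\kappa$ have the same span as the image of $\PP_n$. This span is a subring, since $\PP_n$ is multiplicative and $\PP_n(1)=1$. By \eqref{eq:D}, the $D_\kappa$ are nonzero and involve disjoint sets of basis elements, so they are linearly independent.
\end{proof}

\begin{corollary}
We have $B(G,n)=\Ao(G,n)$ if and only if $n\leq2$. If $G$ is finite and $r=|\Conj(G)|$, then $B(G,n)$ has rank $\binom{n+r}{r}-1$.
\end{corollary}
\begin{proof}
For $n\leq2$, each sum \eqref{eq:D} has one term, with coefficient $1$. For $n\geq3$ and $\lambda=([G],n-1)+([G],1)$, the coefficient of $\ag\lambda$ is even in every $D_\kappa$. The rank is the number of nonempty multisets of size at most $n$ in a set of size $r$.
\end{proof}

The ring $B(G,n)$ need not be a direct summand. For $G=e$ and $n=4$, its basis is
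\[
\ag{4},\qquad2\ag{3,1}+\ag{2,2},\qquad3\ag{2,1,1},\qquad\ag{1,1,1,1}.
\]
The next lemma measures this failure.

\begin{lemma}\label{lem:gcd}
Let $\kappa\in\Cont(G,n)$ and $g=\gcd_H\kappa_H$. The greatest common divisor of the coefficients in \eqref{eq:D} is $d_\kappa=g/\gcd(g,n)$.
\end{lemma}
\begin{proof}
Let $b=\kappa!/\lambda!$ be one of the coefficients. If $\lambda_{H,m}>0$, then $b\lambda_{H,m}/\kappa_H$ is a product of multinomial coefficients, so $g$ divides $b\lambda_{H,m}$. Multiplying by $m$ and summing shows that $g$ divides $bn$. Hence $d_\kappa$ divides $b$.

If $|\kappa|=n$, the only coefficient is $1$, and we are done. Otherwise, fix a prime $p$, with valuation $v_p$, and let $q$ be the $p$-part of $\gcd(g,n)$. Choose $H$ with $\kappa_H>0$ and $v_p(\kappa_H)=v_p(g)$. Since $q$ divides $n-|\kappa|$, there is a partition $\lambda$ of content $\kappa$ in which $q$ of the parts decorated by $[H]$ have size $1+(n-|\kappa|)/q$ and all other parts have size $1$. Its coefficient is
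\[
\binom{\kappa_H}{q}=\frac{\kappa_H}{q}\prod_{i=1}^{q-1}\frac{\kappa_H-i}{i}.
\]
Each factor of the product over $i$ has valuation $0$, because $q$ divides $\kappa_H$. So this coefficient has valuation $v_p(g)-v_p(q)=v_p(d_\kappa)$.
\end{proof}

\section{Character theory for $B(G,n)$}\label{sec:character}

\begin{definition}
Let $\Bb(G,n)\subseteq A(G\wr\Sigma_n)$ be the subring of those $y$ for which $\chi_K(y)$ depends only on $c(K)$. For such $y$, and any multiset $\kappa$ in $\Conj(G)$ with $1\leq|\kappa|\leq n$, let $y(\kappa)$ be the mark of $y$ at the subgroups of content $\kappa$.
\end{definition}

By \eqref{eq:marks} and Proposition \ref{prop:pullback}, we have $B(G,n)\subseteq\Bb(G,n)\subseteq\Ao(G,n)$ and $\PP_n(x)(\kappa)=x^\kappa$.

\begin{theorem}\label{thm:summand}
The elements $D_\kappa/d_\kappa$ for $\kappa\in\Cont(G,n)$ form a basis of $\Bb(G,n)$. Consequently, $\Bb(G,n)$ is the smallest direct summand of $A(G\wr\Sigma_n)$ that contains the image of $\PP_n$, and
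\[
\Bb(G,n)/B(G,n)\cong\bigoplus_{\kappa\in\Cont(G,n)}\Z/d_\kappa.
\]
\end{theorem}
\begin{proof}
Each $D_\kappa/d_\kappa$ is integral by Lemma \ref{lem:gcd}, and its marks depend only on contents. Conversely, let $y=\sum a_\lambda\ag\lambda$ be a nonzero element of $\Bb(G,n)$. Among the $\lambda$ with $a_\lambda\neq0$, consider those with the smallest number $k$ of parts. Among these, choose one for which the sum of the weights of the decorations is largest. Let $\kappa=\sum_{i=1}^k[L_i]$ be its content.

Let $\mu\in\Parts(G,n)$ be any partition of content $\kappa$. We compute $\chi_{\alpha(\mu)}(y)$ from \eqref{eq:table}. Suppose that $a_\lambda\neq0$ and that $\varphi$ contributes a nonzero term to $\chi_{\alpha(\mu)}(\ag\lambda)$. Since $\varphi$ is surjective and $k$ is minimal, $\varphi$ is a bijection, and so it preserves the sizes of the parts. Each $L_i$ is subconjugate to $H_{\varphi(i)}$. By the maximality of the total weight, each $L_i$ is conjugate to $H_{\varphi(i)}$. Thus $\lambda=\mu$, and $\varphi$ is one of the $\mu!$ bijections that preserve sizes and decorations. It follows that
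\[
y(\kappa)=a_\mu\,\mu!\prod_{i=1}^k|W_GL_i|.
\]
Therefore $a_\mu\mu!$ is the same for all $\mu$ of content $\kappa$. By \eqref{eq:D}, the terms of $y$ with content $\kappa$ add up to a rational multiple of $D_\kappa$. By Lemma \ref{lem:gcd}, this is an integer multiple of $D_\kappa/d_\kappa$. Subtract it and induct on the number of terms.

The $D_\kappa/d_\kappa$ are primitive vectors with disjoint supports, so they span a direct summand. Since $A(G\wr\Sigma_n)$ is torsion free, a direct summand containing $D_\kappa$ also contains $D_\kappa/d_\kappa$. The remaining claims now follow from Theorem \ref{thm:span}.
\end{proof}

\begin{corollary}
For $G$ finite, the ring map $B(G,n)\to\Fun(\Cont(G,n),\Z)$ sending $y$ to $\kappa\mapsto y(\kappa)$ is injective and is a rational isomorphism.
\end{corollary}
\begin{proof}
An element is determined by its marks, and the two rings have the same rank.
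\end{proof}

We can now describe the image as a set. No integrality condition is needed beyond membership in $A(G\wr\Sigma_n)$.

\begin{theorem}\label{thm:image}
The map $\PP_n$ is injective. Its image consists of the $y\in\Bb(G,n)$ such that
\[
y(\kappa+\kappa')=y(\kappa)y(\kappa')
\]
for all nonempty multisets $\kappa,\kappa'$ in $\Conj(G)$ with $|\kappa|+|\kappa'|\leq n$.
\end{theorem}
\begin{proof}
Since $\PP_n(x)(\kappa)=x^\kappa$, the equations hold on the image. Taking $|\kappa|=1$ recovers the marks of $x$, which proves injectivity.

Suppose that $y=[Y]\in\Bb(G,n)$ satisfies the equations. The diagonal copy of $G$ commutes with $\Sigma_n$, so $Y^{\Sigma_n}$ is a closed $G$-manifold. Let $x\in A(G)$ be its class. For $H\subseteq G$, the subgroup $H\times\Sigma_n\subseteq G\wr\Sigma_n$ has content $[H]$, so $\chi_H(x)=y([H])$. Induction on $|\kappa|$ gives $y(\kappa)=x^\kappa$ for all $\kappa$. Thus $y$ and $\PP_n(x)$ have the same marks.
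\end{proof}

\section{A universal polynomial map}\label{sec:universal}

Each mark of $\PP_n(x)$ is a product of at most $n$ additive functions of $x$. Hence $\PP_n$ is a reduced polynomial map of degree at most $n$. We show that it satisfies no further additive relations.

\begin{theorem}\label{thm:universal}
Let $M$ be an abelian group and let $F\colon A(G)\to M$ be a reduced polynomial map of degree at most $n$. There is a unique additive map $\widetilde F\colon B(G,n)\to M$ with $F=\widetilde F\,\PP_n$. If $M$ is a ring and $F$ preserves products and the unit, then $\widetilde F$ is a ring homomorphism.
\end{theorem}
\begin{proof}
Write $\Delta_H$ for $\Delta_{[G/H]}$ and put $\Delta^\kappa=\prod_H\Delta_H^{\kappa_H}$. Translation by $x=\sum a_H[G/H]$ is the operator $\prod_H(1+\Delta_H)^{a_H}$. On maps of degree at most $n$, any product of $n+1$ of the $\Delta_H$ vanishes, so we may expand binomially even when some $a_H$ are negative. This gives Newton's formula
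\[
F(x)=\sum_{\kappa\in\Cont(G,n)}\binom a\kappa(\Delta^\kappa F)(0).
\]
By Theorem \ref{thm:span}, we may define $\widetilde F(D_\kappa)=(\Delta^\kappa F)(0)$, and then $F=\widetilde F\,\PP_n$. Uniqueness and multiplicativity can be checked on the image of $\PP_n$, which spans $B(G,n)$.
\end{proof}

\begin{remark}
Let $I$ be the augmentation ideal in the integral group ring of the additive group $A(G)$. Passi's construction \cite{Passi} exhibits $I/I^{n+1}$ as the target of the universal reduced polynomial map of degree at most $n$. The theorem therefore embeds $I/I^{n+1}$ in $A(G\wr\Sigma_n)$, with image $B(G,n)$.
\end{remark}

Let $d\geq1$ and let $F\colon A(H)\to A(G)$ be a reduced polynomial map of degree at most $d$. If $H$ is finite, Newton's formula shows that each $\chi_KF$ is a rational polynomial in the marks. That is, there are unique rational numbers $M^K_\nu$ with
\[
\chi_K(F(x))=\sum_{\nu\in\Cont(H,d)}M^K_\nu\,x^\nu.
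\]

\begin{theorem}\label{thm:formula}
There is a unique additive map $F_n\colon B(H,nd)\to B(G,n)$ with $F_n\PP_{nd}=\PP_nF$. It is a ring homomorphism if $F$ preserves products and the unit. If $H$ is finite and $\kappa=[K_1]+\dots+[K_k]$ with $1\leq k\leq n$, then
\[
F_n(y)(\kappa)=\sum_{\nu_1,\dots,\nu_k\in\Cont(H,d)}M^{K_1}_{\nu_1}\cdots M^{K_k}_{\nu_k}\;y(\nu_1+\dots+\nu_k).
\]
\end{theorem}
\begin{proof}
By \eqref{eq:marks}, each mark of $\PP_nF$ is a product of at most $n$ maps of degree at most $d$. So $\PP_nF$ has degree at most $nd$, and Theorem \ref{thm:universal} gives the first two claims. Both sides of the formula are additive in $y$, so we may assume that $y=\PP_{nd}(x)$. Then the left side is $\prod_i\chi_{K_i}(F(x))$, and the right side is the expansion of this product.
\end{proof}

For $d=1$ and finite groups, $F_n$ is the restriction of the map $\mathring F$ of \cite[\S6]{CDM}, since both commute with $\PP_n$. The maps $F_n$ determine $\mathring F$, because the images of the $\PP_n$ generate $\bigoplus_n\Ao(H,n)$ under the transfer product \cite[\S5]{CDM}. Here is an example of higher degree.

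\begin{corollary}
Let $H$ be a subgroup of index $d$ in a finite group $G$. The norm $\Nm_H^G$ induces ring homomorphisms $B(H,nd)\to B(G,n)$, given on characters by precomposition with the additive map of multisets determined by $[K]\mapsto\sum_{KgH}[K^g\cap H]$.
\end{corollary}
\begin{proof}
The norm is multiplicative, and $\chi_K(\Nm_H^Gx)=\prod_{KgH}\chi_{K^g\cap H}(x)$, where the product runs over the double cosets. There are at most $d$ of them.
\end{proof}

\section{The Frobenius--Wielandt map}\label{sec:FW}

From now on $G$ is finite of order $m$, and $n\geq2$. The map $w_n$ of \cite[\S18]{CDM} can fail to be multiplicative even for $G=e$: it sends $y=[\Sigma_3/C_3]$ to $1$, although $y^2=2y$. For cyclic groups this can be repaired by choosing a different extension. For all other groups it cannot.

\begin{theorem}\label{thm:FW}
There is a ring homomorphism $\Phi\colon A(C_m\wr\Sigma_n)\to A(G\wr\Sigma_n)$ with $\Phi\PP_n=\PP_nw$ if and only if $G$ is cyclic.
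\end{theorem}

We will obtain restrictions on the Sylow subgroups of $G$ from the congruences \eqref{eq:cong}. The first step is to translate compatibility with $\PP_n$ into a statement about subgroups.

\begin{lemma}\label{lem:content}
Let $G'$ be a finite group, and let $F\colon A(G')\to A(G)$ be given on marks by precomposition with $\psi\colon\Conj(G)\to\Conj(G')$. Let $\Phi\colon A(G'\wr\Sigma_n)\to A(G\wr\Sigma_n)$ be a ring homomorphism with $\Phi\PP_n=\PP_nF$. For each $K\subseteq G\wr\Sigma_n$, there is a subgroup $\Phi^*K\subseteq G'\wr\Sigma_n$ with
\[
\chi_K\Phi=\chi_{\Phi^*K}\qquad\text{and}\qquad c(\Phi^*K)=\psi_*c(K).
\]
In particular, $K$ and $\Phi^*K$ have the same number of orbits on $[n]$.
\end{lemma}
\begin{proof}
The ring homomorphism $\chi_K\Phi$ is a mark, which defines $\Phi^*K$. By \eqref{eq:marks}, we have $x^{c(\Phi^*K)}=x^{\psi_*c(K)}$ for all $x\in A(G')$. The marks are coordinates on $\Q\otimes A(G')$, and two monomials that agree on a full lattice are equal.
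\end{proof}

For the next two propositions, assume that $\Phi$ is as in Theorem \ref{thm:FW}. The decorations of $K$ and of $\Phi^*K$ then have the same multiset of orders.

\begin{proposition}\label{prop:odd}
Let $p$ be an odd prime dividing $m$, and let $P$ be a Sylow $p$-subgroup of $G$. Then $P$ is cyclic and is centralized by $N_G(P)$.
\end{proposition}
\begin{proof}
Choose a surjection $\varepsilon\colon C_m\to\Z/p$. Let $(\bar c,\sigma)\in C_m\wr\Sigma_n$ act on $\Z/p$ by adding $\sum_i\varepsilon(\bar c_i)$, and let $z$ be the image under $\Phi$ of the class of this set. Every mark of $z$ is $p$ or $0$. Call a subgroup \emph{good} in the first case and \emph{bad} in the second.

Embed $P\times P$ in the first two factors of $G^{\times n}$, and let $K\subseteq P\times P$. Then $\Phi^*K$ lies in $C_m^{\times n}$, and its projections have orders $|K_1|,|K_2|,1,\dots,1$ in some order. A $p$-subgroup of $C_m$ is killed by $\varepsilon$ unless it has order $|P|$. Therefore:
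\begin{enumerate}[(a)]
\item $K$ is good if neither of its projections is $P$, and bad if exactly one of them is.
\end{enumerate}
Let $V$ be a nonzero elementary abelian quotient of $P$. We identify subspaces of $V\oplus V$ with their preimages in $P\times P$. Suppose that $T\subset T'$ are subspaces with $\dim T'/T=2$, and that $\nu$ of the $p+1$ subspaces strictly between them are good. Then \eqref{eq:cong} reads $\chi_T(z)+(p-1)p\nu\equiv0\pmod{p^2}$. Therefore:
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item $\nu\in\{1,p+1\}$ if $T$ is good, and $\nu\in\{0,p\}$ if $T$ is bad.
\end{enumerate}

Suppose that $P$ is not cyclic, so that we may take $\dim V=2$. Fix a line $L\subset V$. We count the good hyperplanes of $V\oplus V$ that contain $L\oplus0$. For each line $L'\subset V$, the plane $L\oplus L'$ is good and lies in the bad hyperplane $V\oplus L'$. By (b), it lies in exactly one good hyperplane. Every hyperplane containing $L\oplus0$ meets $0\oplus V$ nontrivially, and so contains some $L\oplus L'$. Hence there are at most $p+1$ good hyperplanes containing $L\oplus0$.

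Let $Y$ be the good hyperplane containing $L\oplus L$. Since $L\oplus V$ is bad, $Y\cap(L\oplus V)=L\oplus L$. Apart from $L\oplus L$, there are $p$ planes between $L\oplus0$ and $Y$. Each is spanned by $L\oplus0$ and a vector $(a,b)$ with $a\notin L$, so it is bad by (a). Each lies in the good hyperplane $Y$, so by (b) it lies in exactly $p$ good hyperplanes. Any two of these planes span $Y$. This produces $1+p(p-1)$ distinct good hyperplanes containing $L\oplus0$. Thus $1+p(p-1)\leq p+1$, which is false for $p\geq3$.

So $P$ is cyclic. Take $V=P/P^p$. The zero subspace of $V\oplus V$ is good and the two axes are bad. By (b), there is exactly one good line, and it is the graph of an automorphism of $V$. For $g\in N_G(P)$, conjugation by $(g,1,\dots,1)$ preserves marks, so it preserves this line. Hence $g$ acts trivially on $V$. The automorphisms of $P$ that are trivial on $V$ form a $p$-group, whereas $N_G(P)/C_G(P)$ has order prime to $p$. Hence $N_G(P)=C_G(P)$.
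\end{proof}

The count above gives no contradiction for $p=2$. At this prime we also use elements that permute the coordinates.

\begin{proposition}\label{prop:two}
The Sylow $2$-subgroups of $G$ are cyclic.
\end{proposition}
\begin{proof}
Suppose that a Sylow $2$-subgroup $P$ is not cyclic. Choose $P_0\trianglelefteq P$ with $V=P/P_0\cong(\Z/2)^2$, and choose a surjection $C_m\to C=\Z/4$. Let $Q=V\wr\Sigma_2$, regarded as a subgroup of $V\wr\Sigma_n$ on the first two coordinates. It has order $32$. For $g\in Q$, let $K(g)\subseteq P\wr\Sigma_n$ be the preimage of $\ag g$, and let $S(g)\subseteq C\wr\Sigma_n$ be the image of $\Phi^*K(g)$.

For $x\in A(C\wr\Sigma_n)$, inflate $x$ to $C_m\wr\Sigma_n$, apply $\Phi$, and use \eqref{eq:cong} with $K=P_0^{\times n}$. For every subgroup $Q'\subseteq Q$, this gives
\begin{equation}\label{eq:Q}
\sum_{g\in Q'}\chi_{S(g)}(x)\equiv0\pmod{|Q'|}.
\end{equation}
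A decoration of $\ag g$ has order $o\in\{1,2\}$. The corresponding decoration of $K(g)$ has order $o|P|/4$, and the subgroup of $C_m$ of this order has image of order $o$ in $C$. By Lemma \ref{lem:content}, $S(g)$ and $\ag g$ have the same number of orbits, and their decorations have the same multiset of orders. In particular, all decorations of $S(g)$ lie in $2C$.

Each $i\in[n]$ fixed by $S(g)$ gives a coordinate homomorphism $S(g)\to C$. Let $t(g)$ be the number of fixed points whose coordinate homomorphism is zero. Let $s(g)$ be the number of unordered pairs of distinct fixed points with equal coordinate homomorphisms. Let $\tau$ generate $\Sigma_2$, and put $U=\ag{((1,0),\tau)}\subseteq C\wr\Sigma_2$, a cyclic group of order $8$. We claim that
\begin{equation}\label{eq:tests}
\chi_{S(g)}([C/e]\star1)=4t(g)
\qquad\text{and}\qquad
\chi_{S(g)}([(C\wr\Sigma_2)/U]\star1)=4s(g).
\end{equation}
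The first equation is immediate from \eqref{eq:star}. For the second, note that every conjugate of $U$ meets $C\times C$ in the diagonal. So a pair of fixed points contributes $4$ to \eqref{eq:star} if its coordinate homomorphisms agree, and $0$ otherwise. If $J$ is an orbit of size $2$, then $S(g)|_J$ contains an element $((a,b),\tau)$. Its square is $(a+b,a+b)$, so $a+b\in2C$. But $a+b$ is odd for every element $((a,b),\tau)$ of a conjugate of $U$. So $J$ contributes $0$, which proves the claim.

The possible values of $t(g)$ are as follows, where $a$ and $b$ denote nonzero elements of $V$:
\[
\begin{array}{c|cccc}
g&(0,0)&(a,0)\text{ or }(0,a)&(a,b)&g\notin V\times V\\\hline
\text{number of such }g&1&6&9&16\\
t(g)&n&n-1&n-2&n-2\text{ or }n-3
\end{array}
\]
For the last column, $S(g)$ has $n-1$ orbits, hence $n-2$ fixed points, and at most one of its orbits has a nontrivial decoration. Only in the third column can two fixed points have nontrivial decorations. Thus
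\[
s(g)=\binom{t(g)}2+\eta(g),
\]
where $\eta(g)\in\{0,1\}$, and $\eta(g)=0$ outside the third column.

Let $h$ be the number of $g$ with $t(g)=n-3$. Summing over $Q$ gives
\begin{align*}
\sum_{g\in Q}t(g)&=32n-56-h,\\
\sum_{g\in Q}s(g)&=32\binom{n-2}2+8n-15-h(n-3)+\sum_{a,b\neq0}\eta(a,b).
\end{align*}
By \eqref{eq:Q} and \eqref{eq:tests}, both sums are divisible by $8$. The first shows that $8$ divides $h$. The second then shows that $\sum\eta(a,b)\equiv7\pmod8$. So the $3\times3$ matrix $(\eta(a,b))$ has exactly two zero entries.

Finally, fix $a\neq0$ and take $Q'=\ag a\times V$, of order $8$. By \eqref{eq:Q} and \eqref{eq:tests}, the number
\[
\sum_{g\in Q'}s(g)=8\binom{n-2}2+6n-11+\sum_{b\neq0}\eta(a,b)
\]
is even. Hence each row of the matrix has an odd number of ones, and so an even number of zeros. The same holds for the columns, using $V\times\ag b$. The two zeros must then lie in the same row and in the same column, which is absurd.
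\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FW}]
If $G$ is cyclic, then $w$ is restriction along an isomorphism $G\cong C_m$. We may take $\Phi$ to be restriction along the induced isomorphism of wreath products.

Conversely, suppose that $\Phi$ exists. By Propositions \ref{prop:odd} and \ref{prop:two}, every Sylow subgroup of $G$ is cyclic. Each is centralized by its normalizer: for $p=2$, this holds because the automorphism group of a cyclic $2$-group is a $2$-group. Burnside's transfer theorem says that a Sylow $p$-subgroup which is central in its normalizer has a normal complement. So $G$ has a normal $p$-complement for every $p$, and is therefore nilpotent. A nilpotent group with cyclic Sylow subgroups is cyclic.
\end{proof}

\section{Ring retracts onto $\Ao(G,n)$}\label{sec:retract}

There is always an additive retraction $A(G\wr\Sigma_n)\to\Ao(G,n)$ \cite[\S9]{CDM}. We show that a multiplicative one rarely exists, even if it is only required to fix the image of $\PP_n$.

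\begin{theorem}\label{thm:retract}
For $G$ finite and $n\geq2$, the following are equivalent.
\begin{enumerate}[(1)]
\item $|G|\leq2$.
\item There is a ring homomorphism $A(G\wr\Sigma_n)\to\Ao(G,n)$ that is the identity on $\Ao(G,n)$.
\item There is a ring homomorphism $\Phi\colon A(G\wr\Sigma_n)\to\Ao(G,n)$ with $\Phi\PP_n=\PP_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $|G|\leq2$, the composite of ring maps $\Ao(G,n)\to A(G\wr\Sigma_n)\to RU(G\wr\Sigma_n)$ is an isomorphism \cite[\S7]{CDM}. So (1) implies (2), and (2) clearly implies (3).

Assume (3), and embed $G\times G$ in the first two factors of $G^{\times n}$. Let $H,H'\subseteq G$. By Lemma \ref{lem:content}, $\Phi^*(H\times H')$ is conjugate to a subgroup $S(H,H')\subseteq G\times G$ with projections $H$ and $H'$. For a finite $G\wr\Sigma_2$-set $X$, put $f(H,H')=|X^{S(H,H')}|$. By \eqref{eq:star},
\[
\chi_{H\times H'}\big(\Phi([X]\star1)\big)=f(H,H')+(n-2)\big(|X^{H\times e}|+|X^{e\times H'}|\big)+\binom{n-2}2|X|.
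\]
The stabilizers in $G\times G$ of the points of $\ag\lambda$ are product subgroups. So every element of $\Ao(G,n)$ restricts to an element of $A(G)\otimes A(G)\subseteq A(G\times G)$. The last two terms above are also the marks of elements of $A(G)\otimes A(G)$. Hence $f$ is the function of marks of an element $u\in A(G)\otimes A(G)$.

We first show that $G$ is a $2$-group. Let $L\subseteq G$ have prime order $p$, and put $N=N_G(L)$ and $Z=C_G(L)$. Take $X=(G\wr\Sigma_2)/(\Delta L\times\Sigma_2)$, where $\Delta L$ is the diagonal copy of $L$. It restricts to $(G\times G)/\Delta L$. Then
\[
f(e,e)=|G|^2/p,\qquad f(L,L)\in\{0,\ |N||Z|/p\},
\]
and $f$ vanishes on all other pairs of conjugacy classes. By the triangularity of the table of marks,
\[
u=a\,[G/L]\otimes[G/L]+b\,[G/L]\otimes[G/e]+b'\,[G/e]\otimes[G/L]+b''\,[G/e]\otimes[G/e]
\]
with integer coefficients. The equations $f(L,e)=f(e,L)=0$ give $a=-pb=-pb'$. Then $f(e,e)=|G|^2(b/p+b'')$, so $b\equiv1\pmod p$. Also $f(L,L)=-b|N|^2/p$, so $-b\in\{0,|Z|/|N|\}$. Since $b$ is a nonzero integer, $b=-1$. Thus $p=2$.

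Suppose now that $|G|\geq4$. Then $G$ has a quotient $E$ of order $4$, which we write additively. We identify subgroups of $E$ with their preimages in $G$. For a sign $\delta=\pm1$, let $X=E$, where $(a,b)\in E\times E$ acts by adding $a+\delta b$ and $\tau$ acts by multiplying by $\delta$. For $H,H'\subseteq E$, we have $f(H,H')\in\{0,4\}$. Moreover $f(0,0)=4$, and $f(H,H')=0$ unless $H=H'$. Applying \eqref{eq:cong} in each tensor factor gives, for $H\subseteq E$,
\begin{equation}\label{eq:double}
\sum_{a\in E/H}\ \sum_{b\in E}f(\ag{a,H},\ag b)\equiv0\pmod{4|E/H|}.
\end{equation}

If $E=\Z/4$, then the image of $S(E,E)$ in $E\times E$ contains an element $(1,b)$. We may choose $\delta$ with $1+\delta b\neq0$, so that $f(E,E)=0$. For $H=0$, the sum in \eqref{eq:double} is then $4$ or $8$, which is not divisible by $16$. If $E=(\Z/2)^2$, then \eqref{eq:double} for $H=0$ forces $f(L,L)=4$ for all three subgroups $L$ of order $2$. For $H=L$, the sum is then $4$, which is not divisible by $8$. In both cases we have a contradiction, so $|G|\leq2$.
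\end{proof}

\end{document}
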